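# The grounded Martin's Axiom with a regular continuum and $2^{<\mathfrak c}>\mathfrak c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habič showed that the grounded Martin's Axiom (grMA) can be forced with $\mathfrak c=\kappa$ when $2^{<\kappa}=\kappa$ and $\operatorname{cf}\kappa>\omega$. He asked whether grMA implies $2^{<\operatorname{cf}\mathfrak c}=\mathfrak c$. We show, without large cardinals, that grMA is consistent with $\mathfrak c=\aleph_4$ and $2^{\aleph_3}$ arbitrarily large, and that $\aleph_4$ is the least continuum allowing a counterexample. We also answer his other three questions. A random real always preserves grMA, and the grounded Proper Forcing Axiom implies neither $\mathfrak c=\aleph_2$ nor grMA.

## 1. Introduction

Write $\mathrm{FA}_\nu(Q)$ if for any $\nu$ dense subsets of the poset $Q$ there is a filter meeting them all. Following Habič [9], **grMA holds over $W$** if $V$ is a ccc forcing extension of $W$, and $V$ satisfies $\mathrm{FA}_\nu(Q)$ for every $\nu<\mathfrak c$ and every $Q\in W$ that is ccc in $V$. Similarly, **grPFA holds over $W$** if $V$ is a proper forcing extension of $W$, and $V$ satisfies $\mathrm{FA}_{\aleph_1}(Q)$ for every $Q\in W$ that is proper in $V$. The axioms grMA and grPFA assert that such a $W$ exists.

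### Previous results

The best results I know are those of Habič [9]; see also his thesis [10]. I use the arXiv numbering of [9].

* If $\kappa>\aleph_1$ has uncountable cofinality and $2^{<\kappa}=\kappa$, then some ccc extension satisfies $\mathrm{grMA}+\neg\mathrm{MA}+\mathfrak c=\kappa$ (Theorem 6, the main theorem). All these models satisfy $2^{<\operatorname{cf}\mathfrak c}=\mathfrak c$.
* One Cohen real preserves grMA. One random real preserves it if the witnessing ground model contains all the reals (Theorems 23, 29, 31).
* From a supercompact cardinal one can force $\mathrm{grPFA}+\neg\mathrm{MA}+\mathfrak c=\aleph_2$ (Theorem 36).

That paper poses four questions, which to my knowledge have remained open. Does grMA imply $2^{<\operatorname{cf}\mathfrak c}=\mathfrak c$ (Question 9)? Does a random real preserve grMA, and over the same ground (Question 34)? Does grPFA imply $\mathfrak c=\aleph_2$ (Question 38)? Does grPFA imply grMA (Question 41)?

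### New results

The main theorem gives grMA without the hypothesis $2^{<\kappa}=\kappa$, after a preparatory forcing.

**Theorem A.** *Let $\lambda=\lambda^{<\lambda}$ be uncountable, with $\mu^{\aleph_1}<\lambda$ for all $\mu<\lambda$. Let $\chi=2^\lambda$. There is a cofinality-preserving forcing extension $W$, with the same $H_\lambda$ and with $2^\lambda=\chi$, which has a ccc extension satisfying*
$$\mathrm{grMA}\text{ over }W\;+\;\mathrm{MA}_{<\lambda}\;+\;\mathfrak c=\lambda^+\;+\;2^\lambda=\chi .$$

For example, start with GCH and add $\chi$ Cohen subsets of $\lambda=\omega_3$, where $\chi>\aleph_4$ is regular. Theorem A then gives $\mathrm{grMA}+\mathfrak c=\aleph_4<2^{\aleph_3}=\chi$. This answers Question 9 negatively, and the example is optimal.

**Theorem B.** *Assume grMA and $\mathfrak c<\aleph_\omega$. If $\nu\in\{\aleph_1,\aleph_2\}$ and $\nu<\mathfrak c$, then $2^\nu=\mathfrak c$. In particular, $\mathrm{grMA}+\mathfrak c\le\aleph_3$ implies $2^{<\mathfrak c}=\mathfrak c$.*

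So the hypothesis $2^{<\kappa}=\kappa$ in Habič's theorem is necessary for $\kappa=\aleph_2,\aleph_3$, but not for $\kappa=\aleph_4$. The next two theorems answer the remaining questions.

**Theorem C.** *Assume grMA holds over $W$.*

1. *After adding one random real, or at most $\mathfrak c$ Cohen reals, grMA still holds over $W$.*
2. *After adding more than $\mathfrak c$ Cohen reals, grMA fails. If CH fails, then grMA also fails after adding uncountably many random reals with the product measure algebra.*

**Theorem D.** *Assume the Bounded Proper Forcing Axiom (BPFA), and assume that $0^\#$ does not exist. Let $\kappa\ge\aleph_2$ have uncountable cofinality. Adding $\kappa$ Cohen reals forces $\mathrm{grPFA}+\mathfrak c=\kappa$. If $\kappa\ge\aleph_3$, it also forces $\neg\mathrm{grMA}$.*

By Goldstern and Shelah [8], the hypothesis of Theorem D can be forced over $L$ from a reflecting cardinal, that is, a regular $\theta$ with $V_\theta\prec_{\Sigma_2}V$. So the upper bound for the consistency strength of grPFA drops from a supercompact cardinal to below a Mahlo cardinal.

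### Method

In Theorem A, a forcing of size $\lambda^+$ must handle $2^\lambda$ posets. We arrange filtrations of these posets along branches of $\lambda^+$ trees and amalgamate each tree into one poset.

Trees of approximations were used by Džamonja and Shelah [6] to obtain small universal families of models. Our $\lambda^+$-cc argument follows Shelah's method for $<\lambda$-support iterations; see [15]. The additional difficulty here is that amalgams of ccc algebras need not be ccc. We overcome it with a strong subalgebra relation and a condition on trees that we call tameness.

## 2. Amalgamating Boolean algebras along a tree

Boolean meets are written $a\cdot b$, and $B^+=B\setminus\{0\}$. For complete Boolean algebras, write $A\sqsubseteq B$ if

* $A$ is a complete subalgebra of $B$, and
* every subalgebra $Z\subseteq B$ of size at most $\aleph_1$ has a Boolean embedding into $A$ that fixes $Z\cap A$ pointwise.

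A *tree* is a poset $T$ with a least element $o$, in which the predecessors of each node form a chain and any two nodes $s,t$ have a greatest lower bound $s\wedge t$. Call $T$ **tame** if for every sequence $(t_i:i<\omega_1)$ in $T$ there are an uncountable $I\subseteq\omega_1$ and a node $z\in T$ such that
$$t_i\wedge t_j\le z\qquad\text{for all distinct }i,j\in I.$$
A *system* on $T$ is a family $(B_t:t\in T)$ of complete Boolean algebras with $B_s\sqsubseteq B_t$ for $s\le t$. Fix a system. For $s\le t$ and $b\in B_t$, let $\pi_s(b)$ be the least element of $B_s$ above $b$.

A *bush* is the downward closure $D={\downarrow}F$ of a nonempty finite $F\subseteq T$. For any $t\in T$, the largest node of $D$ below or equal to $t$ is $t_D=\max_{f\in F}(t\wedge f)$. A *thread* on $D$ is a family of ultrafilters $u_t$ on $B_t$, for $t\in D$, such that $u_s=u_t\cap B_s$ whenever $s\le t$. We use two facts.

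**(G)** Threads on two bushes that agree on the intersection combine to a thread on the union.

**(E)** Let $b\in B_t$ and $s=t_D$. A thread on $D$ extends to a thread on $D\cup{\downarrow}t$ with $b\in u_t$ if and only if $\pi_s(b)\in u_s$.

Fact (G) is immediate. For (E), note that $u_s\cup\{b\}$ has the finite intersection property exactly when $\pi_s(b)\in u_s$. In that case, extend it to an ultrafilter $u_t$ and take restrictions below $t$. In particular, every thread extends to any larger bush.

A *constraint* is a finite set $c$ of pairs $(t,b)$ with $b\in B_t$. Let $T(c)$ be the least bush containing its nodes. A thread on a bush containing $T(c)$ *satisfies* $c$ if $b\in u_t$ for all $(t,b)\in c$.

The **amalgam** $U$ of the system is the set of satisfiable constraints, ordered by reverse inclusion. Thus $c,d\in U$ are compatible exactly when $c\cup d\in U$.

**Lemma 2.1.** *For $c\in U$ and a bush $D$, there is $c'\in U$ with nodes in $D$ such that every thread on $D$ satisfying $c'$ extends to a thread on $D\cup T(c)$ satisfying $c$.*

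*Proof.* Let $F$ be the closure under meets of the nodes of $c$ and the maximal nodes of $D$. If $F\subseteq D$, we are done. Otherwise choose a maximal $t\in F$ outside $D$. Then $F'=F\setminus\{t\}$ is closed under meets and contains $s=t_{{\downarrow}F'}$.

Let $b$ be the meet of the elements that $c$ attaches to $t$, with $b=1$ if there are none. Replace those pairs by $(s,\pi_s(b))$. By (E), the new constraint is satisfiable, and every thread on ${\downarrow}F'$ satisfying it extends to a thread on ${\downarrow}F$ satisfying $c$. Repeat with $F'$ until no nodes outside $D$ remain. ∎

Taking $D={\downarrow}t$ and the meet of the elements occurring in $c'$, we obtain a *reduction of $c$ to $t$*. This is an $a\in B_t^+$ such that every thread on ${\downarrow}t$ with $a\in u_t$ extends to a thread satisfying $c$.

**Lemma 2.2.** *Suppose $T$ is tame. For every poset $P$, if $P\times B_o^+$ is ccc, then $P\times U$ is ccc.*

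*Proof.* Consider sequences in $U$ indexed by uncountable subsets of $\omega_1$. Say that $(c'_i:i\in I')$ *controls* $(c_i:i\in I)$ if $I'\subseteq I$ and, for distinct $i,j\in I'$, compatibility of $c'_i,c'_j$ implies compatibility of $c_i,c_j$. This relation is transitive. It suffices to show that every sequence is controlled by one whose terms have the form $\{(o,a_i)\}$.

*Step 1: reduction to a fixed finite set of nodes.* Thin out so that each $c_i$ has $n$ nodes $t_i^k$, $k<n$. Applying tameness $n$ times, we may assume there is a bush $D$ containing $t_i^k\wedge t_j^k$ for all $k<n$ and $i\ne j$.

For a fixed node $t$ and a fixed $l<n$, there is at most one $j$ with $t\wedge t_j^l\notin D$. Indeed, for $j\ne j'$ the smaller of $t\wedge t_j^l$ and $t\wedge t_{j'}^l$ lies below $t_j^l\wedge t_{j'}^l\in D$. Hence for each $i$ there are at most $n^2$ indices $j$ with $T(c_i)\cap T(c_j)\not\subseteq D$. Thin out again so that
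$$T(c_i)\cap T(c_j)\subseteq D\qquad(i\ne j).$$

Take $c'_i$ from Lemma 2.1. A thread on $D$ satisfying $c'_i\cup c'_j$ extends separately to $D\cup T(c_i)$ and $D\cup T(c_j)$ so as to satisfy $c_i$ and $c_j$. By (G) these extensions combine. So $(c'_i)$ controls $(c_i)$.

A pair $(s,b)$ can be replaced by the equivalent pair $(z,b)$, where $z\ge s$ is maximal in $D$. We may therefore assume that the nodes of all the $c_i$ lie in one finite set $F$ that contains $o$ and is closed under meets.

*Step 2: removal of a maximal node.* Suppose $t\ne o$ is maximal in $F$. Put $F'=F\setminus\{t\}$ and $s=t_{{\downarrow}F'}\in F'$. We may write $c_i=d_i\cup\{(t,b_i)\}$, where $d_i$ has nodes in $F'$. Let $r_i\in B_s$ be a reduction of $c_i$ to $s$. Then $r_i\cdot b_i\ne0$.

Let $Z\subseteq B_t$ be the subalgebra generated by all the elements $b_i$, $r_i$ and $\pi_s(b_i\cdot b_j)$. Since $B_s\sqsubseteq B_t$, there is an embedding $h:Z\to B_s$ fixing $Z\cap B_s$. Put
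$$c'_i=d_i\cup\{(s,h(b_i))\}.$$
We have $r_i\cdot h(b_i)=h(r_i\cdot b_i)\ne0$. An ultrafilter on $B_s$ containing this element extends to a thread satisfying $c_i$, so $c'_i\in U$.

Suppose a thread on ${\downarrow}F'$ satisfies $c'_i\cup c'_j$. Then $u_s$ contains
$$h(b_i\cdot b_j)\le h(\pi_s(b_i\cdot b_j))=\pi_s(b_i\cdot b_j).$$
By (E), the thread extends to one satisfying $c_i\cup c_j$. So $(c'_i)$ controls $(c_i)$.

After finitely many applications of Step 2, only the node $o$ remains. ∎

**Lemma 2.3.** *Let $\ell\subseteq T$ be a chain with no upper bound in $T$, and let $B=\bigcup_{t\in \ell}B_t$. Let $\nu$ be infinite, and let $Q$ be a poset of size at most $\nu$ with a dense embedding $e:Q\to B^+$. Then, in every forcing extension, $\mathrm{FA}_\nu(U)$ implies $\mathrm{FA}_\nu(Q)$.*

*Proof.* We first prove:

$(*)$ For each $c\in U$ there is $a\in B^+$ such that, for every nonzero $b\le a$ in $B$, some $t'\in \ell$ satisfies $c\cup\{(t',b)\}\in U$.

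Since $\ell$ is unbounded, there is $t\in \ell\setminus T(c)$. Let $a$ be a reduction of $c$ to $t$. Given $0<b\le a$, choose $t'\ge t$ in $\ell$ with $b\in B_{t'}$, and a thread on ${\downarrow}t'$ with $b\in u_{t'}$. Its restriction to ${\downarrow}t$ extends to a thread on ${\downarrow}t\cup T(c)$ satisfying $c$. This bush meets ${\downarrow}t'$ in exactly ${\downarrow}t$, so (G) gives $(*)$.

Statement $(*)$ is absolute. Work now in the extension, and let $\mathcal D$ be a family of $\nu$ dense subsets of $Q$. We may assume that, for all $q,q'\in Q$, it contains the dense set of conditions that either extend both or are incompatible with one of them.

By $(*)$, for each $D\in\mathcal D$ the constraints containing a pair $(t,e(q))$ with $t\in \ell$ and $q\in D$ are dense in $U$. Take a filter $K$ meeting these sets, and put
$$H=\{q\in Q:(t,e(q))\in\textstyle\bigcup K\text{ for some }t\in \ell\}.$$
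The set $H$ meets every member of $\mathcal D$. Its elements are pairwise compatible because $\ell$ is a chain. The extra dense sets make $H$ directed, so it generates the required filter. ∎

## 3. Forcing a small family of tame trees

Fix $\lambda$ as in Theorem A. Then $\lambda>\omega_2$ is regular and $|H_\lambda|=\lambda$.

A **filtration** is a sequence $X=(X(\gamma):\gamma<\lambda)$ of complete Boolean algebras in $H_\lambda$ such that $X(\gamma)\sqsubseteq X(\delta)$ for $\gamma\le\delta$, and
$$X(\delta)=\bigcup_{\gamma<\delta}X(\gamma)\qquad\text{whenever }\operatorname{cf}\delta=\omega_2 .$$

**Lemma 3.1.** *Every complete ccc Boolean algebra $B$ whose underlying set is contained in $\lambda$ is the union of a filtration.*

*Proof.* Let $Y\subseteq B$ have size at most $\aleph_1$. The subalgebras $Z$ with $Y\subseteq Z\subseteq B$ and $|Z|\le\aleph_1$ have at most $2^{\aleph_1}$ isomorphism types over $Y$.

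By the assumptions on $\lambda$, we can write $B$ as the union of a continuous increasing chain $(C_\alpha:\alpha<\lambda)$ of subalgebras of size $<\lambda$ with the following property. For every $Y\in[C_\alpha]^{\le\aleph_1}$, the algebra $C_{\alpha+1}$ contains $\sup Y$ and includes a representative of each of these types.

Suppose $\operatorname{cf}\alpha\ge\omega_2$. Every subset of $C_\alpha$ of size at most $\aleph_1$ lies in an earlier $C_\beta$. Hence $C_\alpha$ is a complete subalgebra, by the ccc. The representatives for $Y=Z\cap C_\alpha$ show that $C_\alpha\sqsubseteq B$. These $C_\alpha$, listed in increasing order of $\alpha$, form a filtration. ∎

### The single-step forcing

An *$X$-node* is a sequence $t=((\gamma_\xi,X(\gamma_\xi)):\xi\le\alpha)$, where $\alpha<\lambda$ and the *indices* $\gamma_\xi<\lambda$ strictly increase. Let $B_t=X(\gamma_\alpha)$ be its last algebra. For sequences, $s\trianglelefteq t$ means that $s$ is an initial segment of $t$, and $s\wedge t$ is their longest common initial segment.

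A condition in $\mathbb R$ is a function $p$ defined on fewer than $\lambda$ filtrations, with each $p(X)$ an $X$-node, satisfying:

1. If $p(X)\ne p(Y)$, then neither extends the other, and the length of $p(X)\wedge p(Y)$ is zero or a successor.
2. For every sequence $(X_\nu:\nu<\omega_1)$ in $\operatorname{dom}p$, there are an uncountable $I$ and $Z\in\operatorname{dom}p$ with $p(X_\nu)\wedge p(X_{\nu'})\trianglelefteq p(Z)$ for all distinct $\nu,\nu'\in I$.

The function $p$ need not be injective. Let $T_p$ consist of the empty sequence and all initial segments of successor length of values of $p$.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$, if $p(X)\trianglelefteq q(X)$ for all $X\in\operatorname{dom}p$, and if

3. every value of $q$ has a longest initial segment belonging to $T_p$.

Clause (3) passes from the values of $q$ to all elements of $T_q$, so this order is transitive. Note that (1)–(3) depend only on the ranges of $p$ and $q$.

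A poset is *$\lambda$-strategically closed* if Even can always continue in the following game. Two players build a decreasing sequence of length $\lambda$ starting from the trivial condition, and Even moves at all even stages, including limits.

**Lemma 3.2.** *$\mathbb R$ is $\lambda$-strategically closed.*

*Proof.* At an even stage $i>0$, put $A_i=\bigcup_{j<i}\operatorname{dom}p_j$. For $X\in A_i$, Even plays
$$p_i(X)=\Big(\bigcup_{j<i}p_j(X)\Big)^\frown\langle(\gamma_X,X(\gamma_X))\rangle ,$$
where the $\gamma_X$ are distinct and exceed all indices used so far. We check inductively that $p_i$ is a condition below all earlier moves.

Suppose $i=j+1$. For $X\ne Y$, the nodes $p_i(X),p_i(Y)$ are incomparable and have meet $p_j(X)\wedge p_j(Y)$. This gives (1). It also gives (2), after thinning the given sequence to be constant or injective. The longest initial segment of $p_i(X)$ in $T_{p_j}$ is $p_j(X)$, which gives (3).

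Suppose $i$ is a limit. Even's earlier moves are injective, so
$$p_i(X)\wedge p_i(Y)=p_j(X)\wedge p_j(Y)\qquad(j<i\text{ even},\ X\ne Y\in A_j).\tag{†}$$
This gives (1). For (3), fix $j<i$ and $X\in A_i$, and choose an even $k$ with $j<k<i$ and $X\in A_k$. Since $p_k(X)\notin T_{p_j}$, the nodes $p_i(X)$ and $p_k(X)$ have the same initial segments in $T_{p_j}$. So there is a longest one.

It remains to prove (2). By (†), it holds for sequences having uncountably many terms in a single $A_j$ with $j<i$ even. This settles all cases except $\operatorname{cf}i=\omega_1$.

In that case choose a continuous increasing sequence $(i_\nu:\nu<\omega_1)$ of even ordinals, cofinal in $i$, with $A_{i_0}\neq\emptyset$. Given $(X_\nu:\nu<\omega_1)$, put $x_\nu=p_i(X_\nu)$. Let $m_\nu$ be the longest initial segment of $x_\nu$ in $T_{p_{i_\nu}}$. Choose $Y_\nu\in A_{i_\nu}$ with $m_\nu\trianglelefteq p_{i_\nu}(Y_\nu)$, and put $y_\nu=p_i(Y_\nu)$. We claim that
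$$x_\nu\wedge p_i(Y)\trianglelefteq y_\nu\qquad\text{for all }Y\in A_{i_\nu}.\tag{‡}$$

This is clear for $Y=Y_\nu$. For $Y\ne Y_\nu$, the node $x_\nu$ does not extend $p_{i_\nu}(Y)$. Otherwise $p_{i_\nu}(Y)\trianglelefteq m_\nu\trianglelefteq p_{i_\nu}(Y_\nu)$, although these two values are incomparable. So $x_\nu\wedge p_i(Y)$ is an initial segment of $p_{i_\nu}(Y)$. Its length is zero or a successor, by (1) for $p_i$. It therefore belongs to $T_{p_{i_\nu}}$, and so is an initial segment of $m_\nu$. This proves (‡).

For limit $\nu$ we have $A_{i_\nu}=\bigcup_{\rho<\nu}A_{i_\rho}$. By Fodor's lemma there are $\rho$ and an uncountable $S\subseteq\omega_1\setminus\rho$ with $Y_\nu\in A_{i_\rho}$ for all $\nu\in S$. Using the case of (2) already proved, thin out $S$ and find $Z$ so that, for $\nu<\nu'$ in $S$,
$$y_\nu\wedge y_{\nu'}\trianglelefteq p_i(Z)\qquad\text{and}\qquad X_\nu\in A_{i_{\nu'}}.$$
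For such $\nu<\nu'$, let $w=x_\nu\wedge x_{\nu'}$. Applying (‡) at $\nu'$ with $Y=X_\nu$ gives $w\trianglelefteq y_{\nu'}$. Applying it at $\nu$ with $Y=Y_{\nu'}$ then gives $w\trianglelefteq x_\nu\wedge y_{\nu'}\trianglelefteq y_\nu$. Hence $w\trianglelefteq y_\nu\wedge y_{\nu'}\trianglelefteq p_i(Z)$, as required. ∎

**Lemma 3.3.** *Every decreasing sequence $(p_\zeta:\zeta<\omega_2)$ in $\mathbb R$ has a lower bound.*

*Proof.* Define $p$ on the union of the domains. If $p_\zeta(X)$ is eventually constant, let $p(X)$ be its eventual value. Otherwise the supremum $\delta$ of the indices in $\bigcup_\zeta p_\zeta(X)$ has cofinality $\omega_2$. Let $p(X)$ be this union followed by $(\delta,X(\delta))$. By continuity of filtrations, this last entry is determined by the preceding entries, independently of $X$.

Thus $p(X)=p(Y)$ whenever $p_\zeta(X)=p_\zeta(Y)$ for all large $\zeta$. In the other case, the two nodes are incomparable from some stage on, and their meet never changes afterwards. This gives (1).

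For (2), we may assume that the nodes $p(X_\nu)$ are distinct, since the constant case is trivial. There is one $\zeta<\omega_2$ at which all $p_\zeta(X_\nu)$ are defined and distinct. Apply (2) for $p_\zeta$.

For (3), fix $\zeta$ and $X$. Either $p(X)=p_\eta(X)$ for some $\eta\ge\zeta$, or $p_\eta(X)\notin T_{p_\zeta}$ for some $\eta\ge\zeta$. This is because, by (1), the values of any condition $q$ are maximal in $T_q$. In both cases $p(X)$ and $p_\eta(X)$ have the same initial segments in $T_{p_\zeta}$. ∎

For $p\in\mathbb R$, let $\alpha<\lambda$ be least such that the restrictions $X{\restriction}\alpha$, for $X\in\operatorname{dom}p$, are distinct. Define
$$\operatorname{code}(p)=\big(\alpha,\{(X{\restriction}\alpha,p(X)):X\in\operatorname{dom}p\}\big)\in H_\lambda .$$
If $p$ and $q$ have the same code, then they have the same range and agree on their common domain. So $p\cup q$ is a condition below both, with that same range. Applying Lemma 3.3 to such unions gives the following.

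**Corollary 3.4.** *Suppose $(p_\zeta)$ and $(q_\zeta)$ are decreasing $\omega_2$-sequences with $\operatorname{code}(p_\zeta)=\operatorname{code}(q_\zeta)$ for all large $\zeta$. Then they have a common lower bound.*

Let $K\subseteq\mathbb R$ be generic. For each $o\in\bigcup_{p\in K}T_p$ of length one, put
$$T^o=\Big\{t\in\bigcup_{p\in K}T_p:o\trianglelefteq t\Big\}.$$
By (1), this is a tree, and $(B_t:t\in T^o)$ is a system on it. There are at most $\lambda$ such systems, and their amalgams have size at most $\lambda$.

**Lemma 3.5.** *Each $T^o$ is tame. For every ground-model filtration $X$, some $T^o$ contains an unbounded chain $\ell$ with $\bigcup_{t\in \ell}B_t=\bigcup_{\gamma<\lambda}X(\gamma)$.*

*Proof.* By Lemma 3.2 and genericity, any $\aleph_1$ members of $K$ have a lower bound in $K$. So any $\aleph_1$ nodes of $T^o$ lie in one $T_p$ with $p\in K$. Extend them to values of $p$ and apply (2). The resulting node $p(Z)$ extends $o$ and witnesses tameness.

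A filtration $X$ can be added to the domain of any condition by giving it the value $\langle(\gamma,X(\gamma))\rangle$ with a fresh $\gamma$. Even's successor move then makes its last index as large as we wish. So $\ell=\{p(X):p\in K,\ X\in\operatorname{dom}p\}$ is a chain whose indices are cofinal in $\lambda$. It is as required. ∎

### The iteration

Let $\mathbb S$ be the $<\lambda$-support iteration of length $\lambda^+$ that forces at each stage with $\mathbb R$ as defined at that stage. Such iterations preserve $\lambda$-strategic closure [5]. So $\mathbb S$ adds no sequences of ordinals of length $<\lambda$, and it leaves $H_\lambda$ unchanged.

**Lemma 3.6.** *$\mathbb S$ is $\lambda^+$-cc.*

*Proof.* For each $r\in\mathbb S$, choose a decreasing sequence $(r^\zeta:\zeta<\omega_2)$ below $r$ such that $r^{\zeta+1}{\restriction}\beta$ decides $\operatorname{code}(r^\zeta(\beta))$ for every $\beta\in\operatorname{supp}r^\zeta$. Each step requires meeting fewer than $\lambda$ dense open sets. To pass through limits, we take the $r^\zeta$ as Odd's moves against Even's strategy.

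Write $k_r(\zeta,\beta)\in H_\lambda$ for the decided value. Put $\sigma_r=\bigcup_\zeta\operatorname{supp}r^\zeta$, a set of size $<\lambda$.

Given $\lambda^+$ conditions, the $\Delta$-system lemma and $\lambda^{<\lambda}=\lambda$ yield two of them, $r$ and $s$, such that the partial functions $k_r,k_s$ have the same restriction to $\omega_2\times(\sigma_r\cap\sigma_s)$.

We construct a common extension $v$ with support $\sigma_r\cup\sigma_s$ by recursion. We maintain that $v{\restriction}\beta$ extends all $r^\zeta{\restriction}\beta$ and all $s^\zeta{\restriction}\beta$. Then $v{\restriction}\beta$ forces that the conditions $r^\zeta(\beta)$ and $s^\zeta(\beta)$, for $\zeta<\omega_2$, have a common lower bound. This follows from Corollary 3.4 if $\beta\in\sigma_r\cap\sigma_s$, and from Lemma 3.3 otherwise. For $\beta\in\sigma_r\cup\sigma_s$, let $v(\beta)$ name such a bound. ∎

## 4. Proof of Theorem A

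Let $W$ be an extension by $\mathbb S$. Cofinalities are preserved. Since $\chi^\lambda=\chi$, the usual inductive count of nice names shows that $\mathbb S$ has a dense subset of size at most $\chi$, and that $2^\lambda=\chi$ in $W$.

In $W$, let $\mathcal U$ be the family of amalgams of all the systems added during the iteration. It consists of at most $\lambda^+$ posets, each of size at most $\lambda$. The trees remain tame and the relation $\sqsubseteq$ on $H_\lambda$ is unchanged, since no short sequences are added.

**Claim.** *In $W$, for every ccc poset $Q$ of size at most $\lambda$ there is $U\in\mathcal U$ such that:*

* *(a) for every poset $P$, if $P\times Q$ is ccc, then $P\times U$ is ccc;*
* *(b) in every forcing extension, $\mathrm{FA}_\lambda(U)$ implies $\mathrm{FA}_\lambda(Q)$.*

*Proof.* The completion $B$ of $Q$ has size at most $\lambda^{\aleph_0}=\lambda$. By Lemma 3.1 we may assume that it is the union of a filtration $X$. By Lemma 3.6, $X$ belongs to an intermediate model of the iteration, and it is a filtration there.

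Lemma 3.5, applied at that stage, gives a tame system with an unbounded chain whose algebras have union $B$. Let $U$ be its amalgam. Lemma 2.3 gives (b). The root algebra $B_o$ is a subalgebra of $B$, so $P\times B_o^+$ is ccc whenever $P\times Q$ is. Lemma 2.2 now gives (a). ∎

Over $W$, define a finite-support ccc iteration $P$ of length $\lambda^+$ as follows. Assign each $U\in\mathcal U$ to cofinally many even stages. At such a stage, force with $U$ if it is ccc there, and trivially otherwise. At odd stages, use the standard bookkeeping for ccc posets of size $<\lambda$. This is possible because $(\lambda^+)^{<\lambda}=\lambda^+$.

The poset $P$ has size $\lambda^+$. The usual arguments show that an extension $V=W[G]$ by $P$ satisfies $\mathrm{MA}_{<\lambda}$, $\mathfrak c=\lambda^+$ and $2^\lambda=\chi$.

By [9, Lemma 2], it suffices to verify grMA over $W$ for posets of size less than $\mathfrak c$. So let $Q\in W$ have size at most $\lambda$ and be ccc in $V$. Take $U$ from the Claim, and take $p\in G$ forcing that $Q$ is ccc. Then $(P{\restriction}p)\times Q$ is ccc in $W$. By (a), so is $(P{\restriction}p)\times U$. Hence $U$ is ccc in $V$, and therefore in every intermediate model. So $U$ was used at all its assigned stages.

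Any $\lambda$ dense subsets of $U$ in $V$ appear together at some stage before $\lambda^+$, and a later stage adds a filter meeting them. Thus $\mathrm{FA}_\lambda(U)$ holds in $V$. By (b), so does $\mathrm{FA}_\lambda(Q)$. ∎

## 5. Proof of Theorem B

The definition of grMA puts no bound on the size of the witnessing forcing. To deal with this we use Solovay's theorem that every atomless, $\omega$-distributive, complete ccc Boolean algebra has size at most $2^{\aleph_1}$ [12, Chapter 30].

**Lemma 5.1.** *Let $V$ be a ccc extension of $W$, let $\kappa=\mathfrak c^V$, and let $\nu\ge\aleph_1$. Then $(2^\nu)^V\le(\kappa^\nu)^W$.*

*Proof.* Write $V=W[G]$, with $G$ generic for a complete ccc algebra. Let $\dot f$ be a name whose value is a surjection from $\kappa$ onto $\mathcal P(\omega)^V$. The Boolean values $[\![n\in\dot f(\alpha)]\!]$ generate a complete subalgebra $B_0$ of size at most $(\kappa^{\aleph_0})^W=\kappa$. The model $V_0=W[G\cap B_0]$ contains all reals of $V$, and $(2^\nu)^{V_0}\le(\kappa^\nu)^W$.

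Suppose $V\ne V_0$. Restricting the quotient algebra to a suitable condition, we see that $V$ is an extension of $V_0$ by an atomless complete ccc algebra that adds no reals. Such an algebra is $\omega$-distributive. By Solovay's theorem it has size at most $(2^{\aleph_1})^{V_0}$, so it does not increase $2^\nu$. ∎

For an almost disjoint family $\mathcal A$ of infinite subsets of $\omega$, let $S(\mathcal A)$ be Solovay's $\sigma$-centred poset. Its conditions are pairs $(s,F)$ of finite subsets of $\omega$ and $\mathcal A$. An extension enlarges both coordinates and adds no new point of $\bigcup F$ to $s$.

**Lemma 5.2.** *Assume grMA over $W$. If $\mathfrak c>\aleph_1$, then $(2^{\aleph_1})^W\le\mathfrak c$. If $\mathfrak c>\aleph_2$, then $(2^{\aleph_2})^W\le(2^{\aleph_1})^V$.*

*Proof.* For the first statement, fix an almost disjoint family $(a_\xi:\xi<\omega_1)$ in $W$. For $X\in\mathcal P(\omega_1)^W$, apply $\mathrm{FA}_{\aleph_1}$ to $S(\{a_\xi:\xi\in X\})$. This gives $d\subseteq\omega$ with $X=\{\xi:|d\cap a_\xi|<\omega\}$. So distinct sets $X$ give distinct reals.

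For the second, fix in $W$ uncountable sets $A_\xi\subseteq\omega_1$, for $\xi<\omega_2$, with pairwise countable intersections. Put $\Omega=\{(\xi,\alpha):\alpha\in A_\xi\}$, and let $X\in\mathcal P(\omega_2)^W$.

For a partial function $p:\Omega\to\omega$, say that *row $\xi$ joins* $\alpha\ne\beta$ if $p(\xi,\alpha)$ and $p(\xi,\beta)$ are defined and equal. Let $g(p)$ be the set of pairs joined by some row in $X$. Let $Q_X\in W$ consist of the finite $p$ such that no pair in $g(p)$ is joined by a row outside $X$, ordered by reverse inclusion.

We show that $Q_X$ is ccc in $V$. Given $(p_i:i<\omega_1)$, let $a_i\subseteq\omega_2$ and $b_i\subseteq\omega_1$ be the projections of $\operatorname{dom}p_i$. Thin out so that:

* the $a_i$ and the $b_i$ form $\Delta$-systems with roots $a$ and $b$;
* $p_i{\restriction}(a\times b)$ and $g(p_i)\cap[b]^2$ do not depend on $i$;
* $b_i\setminus b$ misses $A_\xi\cap A_\eta$ for all distinct $\xi,\eta\in a$.

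Then $p_i\cup p_j$ is a function, and its restriction to $a_i\times b_i$ is $p_i$. Suppose that in $p_i\cup p_j$ rows $\xi\in X$ and $\eta\notin X$ both join $\alpha,\beta$.

If $\alpha,\beta\in b$, each of these two joins already occurs in $p_i$ or in $p_j$. So $\{\alpha,\beta\}$ belongs to one of $g(p_i),g(p_j)$, and hence to both. The join by row $\eta$ then contradicts $p_i,p_j\in Q_X$.

Otherwise we may assume $\alpha\in b_i\setminus b$. Then $\xi,\eta\in a_i$. Since $\alpha\in A_\xi\cap A_\eta$, one of these rows lies outside $a$, so $\beta\in b_i$. Both joins therefore occur in $p_i$, again a contradiction. Thus $p_i\cup p_j\in Q_X$.

Any point of $\Omega$ can be added to the domain of a condition by giving it an unused value. So $\mathrm{FA}_{\aleph_2}(Q_X)$ gives a filter whose union is a total function $f:\Omega\to\omega$. In the graph $g(f)$ on $\omega_1$, the set $A_\xi$ is a countable union of cliques if $\xi\in X$, and a countable union of independent sets if $\xi\notin X$. Hence, in $V$,
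$$X=\{\xi:A_\xi\text{ contains an uncountable clique of }g(f)\}.$$
So distinct sets $X$ give distinct graphs on $\omega_1$. ∎

Now assume grMA over $W$, with $\kappa=\mathfrak c<\aleph_\omega$. By Lemma 5.1 and Hausdorff's formula in $W$,
$$(2^\nu)^V\le\kappa\cdot(2^\nu)^W\qquad(\nu\geq\aleph_1).$$
Applying Lemma 5.2 first with $\nu=\aleph_1$ and then with $\nu=\aleph_2$ proves Theorem B. ∎

## 6. Proof of Theorem C

Let $\mathbb C_I$ be the poset of finite partial functions from $I$ to $2$.

**Lemma 6.1.** *For any poset $Q$, any infinite $\nu$ and any $I$, forcing with $\mathbb C_I$ preserves $\mathrm{FA}_\nu(Q)$.*

*Proof.* Let $\dot D$ name a dense subset of $Q$. It suffices to find countably many dense subsets of $Q$ such that every ground-model filter meeting them is forced to meet $\dot D$. For $q\in Q$ put
$$E(q)=\{p\in\mathbb C_I:p\Vdash q'\in\dot D\text{ for some }q'\ge q\}.$$
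For each $s\in\mathbb C_I$, the set of $q$ such that $E(q)$ contains an extension of $s$ is dense and open. Let $\dot H$ name the $Q$-generic filter. There are therefore $Q$-names $\dot J_0\subseteq\dot J_1\subseteq\cdots$ for finite subsets of $I$ such that $Q$ forces: every $s\in2^{\dot J_m}$ has an extension in $\bigcup_{q\in\dot H}E(q)$ with domain contained in $\dot J_{m+1}$.

Let $D_m$ be the set of $q$ that decide $\dot J_m$ and $\dot J_{m+1}$ and for which all these extensions can be found in $E(q)$. Each $D_m$ is dense.

A filter $H$ meeting every $D_m$ determines sets $J_0\subseteq J_1\subseteq\cdots$. Given $s\in\mathbb C_I$, choose $m$ with $\operatorname{dom}s\cap\bigcup_kJ_k\subseteq J_m$. Some $p\in\bigcup_{q\in H}E(q)$ extends $s{\restriction}J_m$ and has domain contained in $J_{m+1}$. This $p$ is compatible with $s$. So $\bigcup_{q\in H}E(q)$ is predense, and $H$ is forced to meet $\dot D$. ∎

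**Lemma 6.2.** *Over any model $V$ of ZFC, forcing with $\mathbb C_I$ for $|I|>\mathfrak c^V$ makes grMA fail.*

*Proof.* Put $\nu=\mathfrak c^V$, and suppose $V[G]$ satisfies grMA over some $W'$. Choose an almost disjoint family $\mathcal A\in W'$ of size $\aleph_1$. It belongs to $V_1=V[G{\restriction}J]$ for some $J\in V$ of size $\aleph_1$. The model $V_1$ has $\nu$ reals.

Since $\nu<\mathfrak c^{V[G]}$, we can apply $\mathrm{FA}_\nu(S(\mathcal A))$. We obtain $d\subseteq\omega$ that is almost disjoint from every member of $\mathcal A$, but meets every $x\in\mathcal P(\omega)^{V_1}$ that almost contains infinitely many members of $\mathcal A$.

The real $d$ lies in an extension $V_1[g]$ by a countable poset. So there are $p\in g$ and $n<\omega$ such that $p\Vdash\dot d\cap a\subseteq n$ for uncountably many $a\in\mathcal A$. The set $x=\{k:p\Vdash k\notin\dot d\}\in V_1$ almost contains all these $a$ and misses $d$. This is a contradiction. ∎

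We next use Bartoszyński's characterization [2, Section 2.4]: $\operatorname{cov}(\mathcal M)>\nu$ if and only if, for any $\nu$ members of $\omega^\omega$, some function agrees infinitely often with each. The following consequence is known from the work of Cichoń and Pawlikowski (see [2, 3]). We include its short proof.

**Lemma 6.3.** *Adding a random real $r$ preserves $\operatorname{cov}(\mathcal M)>\nu$.*

*Proof.* Let $\dot f_\alpha$, for $\alpha<\nu$, name members of $\omega^\omega$. Choose locally constant functions $\varphi_{\alpha,n}:2^\omega\to\omega$ such that $[\![\dot f_\alpha(n)\ne\varphi_{\alpha,n}(\dot r)]\!]$ has measure less than $2^{-n}$.

There are only countably many locally constant functions. So there is a sequence $(\psi_n)$ of them such that, for each $\alpha$, we have $\psi_n=\varphi_{\alpha,n}$ infinitely often. By Borel–Cantelli, $n\mapsto\psi_n(r)$ agrees infinitely often with each $f_\alpha$. ∎

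*Proof of Theorem C(1).* Both extensions are ccc extensions of $W$ and leave $\mathfrak c$ unchanged. Let $Q\in W$ be ccc in the extension, and hence in $V$. Let $\aleph_1\le\nu<\mathfrak c$; countable $\nu$ needs no argument. In the Cohen case, Lemma 6.1 finishes the proof.

For the random case, recall that under $\mathrm{grMA}+\neg\mathrm{CH}$ every poset of $W$ that is ccc in $V$ is Knaster in $V$ [9, Lemma 18]. Let $Q^*$ consist of the locally constant functions $2^\omega\to Q$, ordered pointwise. This is Habič's finite-mixture poset. Its conditions are coded by functions $2^n\to Q$, so $Q^*\in W$. It is Knaster in $V$: fix $n$ on an uncountable set, and thin out once for each of the $2^n$ coordinates. Thus $\mathrm{FA}_\nu(Q^*)$ holds.

Let $\dot D_\alpha$, for $\alpha<\nu$, be random names for dense subsets of $Q$. For $s\in2^{<\omega}$ and $k<\omega$, let $E_{\alpha,s,k}$ be the set of $f\in Q^*$ such that
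$$\bigvee\{[\![q\in\dot D_\alpha]\!]:q\text{ is a value of }f\text{ on }[s]\}$$
has measure greater than $1-2^{-k}$.

This set is dense. Given $f$, choose $s'\supseteq s$ such that $f$ has a constant value $q$ on $[s']$. Since $\bigvee_{q'\le q}[\![q'\in\dot D_\alpha]\!]=1$, finitely many $q'\le q$ already give measure greater than $1-2^{-k}$. Split $[s']$ into nonempty clopen pieces and use these $q'$ as the new values there.

Take a filter $K\in V$ on $Q^*$ meeting all the $E_{\alpha,s,k}$. In $V[r]$, each set
$$O_\alpha=\{x\in2^\omega:f(x)\in D_\alpha\text{ for some }f\in K\}$$
is open. It is also dense, because the Boolean value of "$O_\alpha$ meets $[s]$" has measure one for every $s$.

Cohen forcing belongs to $W$, so $\operatorname{cov}(\mathcal M)=\mathfrak c$ in $V$. By Lemma 6.3, there is $x\in\bigcap_{\alpha<\nu}O_\alpha$ in $V[r]$. The directed set $\{f(x):f\in K\}$ meets every $D_\alpha$. ∎

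*Proof of Theorem C(2).* The Cohen case is Lemma 6.2. After adding uncountably many random reals we have $\operatorname{cov}(\mathcal M)\le\operatorname{non}(\mathcal N)=\aleph_1$ [2], whereas grMA implies $\operatorname{cov}(\mathcal M)=\mathfrak c$. ∎

## 7. Proof of Theorem D

We use four published results.

* BPFA implies that $\Sigma_1$ statements with parameters in $H_{\omega_2}$ that hold in a proper forcing extension already hold in the ground model (Bagaria [1]).
* BPFA implies $\mathfrak c=\aleph_2$ (Moore [13]).
* If $0^\#$ does not exist, then every uncountable set of ordinals is covered by a constructible set of the same size, and the singular cardinal hypothesis holds (Jensen; see [12, Chapter 18]). Set forcing cannot add $0^\#$.
* If $V$ is a ccc extension of $W$ containing a new real, then $([\omega_2]^{\aleph_0})^V\setminus W$ is stationary in $V$ (Abraham–Shelah [14]; more generally Gitik [7], see also [4]).

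The first part of the proof is a variant of a theorem of Shelah [9, Theorem 37]. The use of covering for $\aleph_2$-preserving posets follows Hamkins and Johnstone [11].

Let $W$ satisfy the hypothesis of Theorem D, and let $V=W[G]$ be an extension by $\mathbb C_\kappa$. In $W$ we have $\kappa^{\aleph_0}=\kappa$, so $\mathfrak c^V=\kappa$. If $\kappa\ge\aleph_3$, then grMA fails in $V$ by Lemma 6.2.

Let $Q\in W$ be proper in $V$. For some $p\in G$, the product $(\mathbb C_\kappa{\restriction}p)\times Q$ is proper in $W$. Hence $Q$ is proper in $W$.

*The poset $Q$ preserves $\omega_2$ over $W$.* Suppose that some $q$ forces otherwise, and let $H\ni q$ be $Q$-generic over $V$. Take a bijection $e:\omega_1\to\omega_2^W$ in $W[H]$. In $V[H]$, the sets $e[i]$ for $\omega\le i<\omega_1$ form a club in $[\omega_2^W]^{\aleph_0}$. Since $Q$ is proper in $V$, the set $([\omega_2]^{\aleph_0})^V\setminus W$ is still stationary there. So some $e[i]$ lies in $V\setminus W$. But $e[i]\in W[H]$, and $W[G]\cap W[H]=W$ by mutual genericity. This is a contradiction.

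*The model $W$ satisfies $\mathrm{FA}_{\aleph_1}(Q)$.* Assume that the underlying set of $Q$ is an ordinal, and let $(D_\alpha:\alpha<\omega_1)\in W$ be a sequence of dense sets. In a $Q$-generic extension $W[H]$, there is a directed $H_0\subseteq H$ of size at most $\aleph_1$ meeting every $D_\alpha$.

By covering, $H_0\subseteq Y\subseteq Q$ for some $Y\in L$ of size at most $\aleph_1$ in $W[H]$. Since $\omega_2$ is preserved, $|Y|\le\aleph_1$ in $W$ as well. After identifying $Y$ with a subset of $\omega_1$, the statement "some directed subset of $Y$ meets every $D_\alpha\cap Y$" is $\Sigma_1$ with parameters in $H_{\omega_2}^W$. By BPFA it holds in $W$.

By Lemma 6.1, $\mathrm{FA}_{\aleph_1}(Q)$ remains true in $V$. Thus $V$ satisfies grPFA over $W$. ∎
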